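\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newcommand{\Prob}{\mathsf{P}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\ind}{\mathbf{I}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Th}{\mathsf{Th}}
\newcommand{\ThD}{\mathsf{Th}_{\mathsf{D}}}

\title{The Price of Decentralized Signaling under Dependence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A system with $K$ service locations uses information to persuade a customer to join one of them. Its price of decentralization is the factor by which the best achievable joining probability falls when each location must signal from its own state alone. This price is known to be below $1.59$ for independent states, and it can grow almost linearly in $K$ for dependent ones. We determine what happens in between. For every nonsingular Gaussian copula, the worst-case price over marginals and monotone utilities lies between $\chi_f$ and $\chi_f+3$, where $\chi_f$ is the fractional chromatic number of the graph of positively correlated pairs. The upper bound needs no Gaussian assumption. In particular, pairwise negative quadrant dependence gives a price of at most $4$, although negative covariance alone allows a price arbitrarily close to $K$. We then show that a shape condition removes the effect of dependence: for log-concave priors and concave monotone utilities, with any correlation and any number of locations, the worst-case price is exactly $e$. Full disclosure achieves this guarantee, and no decentralized mechanism improves it. Finally, for general priors the optimal decentralized joining probability is NP-hard to approximate within $K^{1-\epsilon}$.
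\end{abstract}

\section{Introduction}\label{sec:intro}

An operator of several service locations can influence demand through what it tells customers about them. Ideally it would collect the states of all locations and issue one recommendation. Often each location posts its own status instead. \citet{mic} introduced a model of this restriction and showed that it costs little when the locations' states are independent. They also gave dependent states for which nearly all of the centralized performance is lost. Applications usually lie between these extremes, as two examples illustrate.

\textbf{Clinics with a shared staff pool:} A fixed number of nurses is spread at random over several clinics. A well-staffed clinic is then mild evidence that the others are short of staff. Can the clinics still post their waiting times separately without losing many patients?

\textbf{Stores under common shocks:} Weather and local events move the congestion of many stores together. The dependence may be confined to neighboring stores, or it may be strong and city-wide. Which of its features determine whether coordination is worth its cost?

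\citet{mic} close their analysis by asking which assumptions, short of independence, support good guarantees, and in particular whether negative correlation does. This paper answers these questions.

\subsection{Model summary and contributions}

We use their model. The \emph{throughput} is the probability that the customer joins some location. The \emph{price of decentralization} is the ratio of the best centralized throughput to the best decentralized throughput. \citet{mic} proved that for independent locations the worst-case price increases to $e/(e-1)$ as $K$ grows. For arbitrary dependence they placed it between $\Omega(K/\log K)$ and $K$. Our contributions are as follows.

\begin{enumerate}
\item \textbf{A characterization by fractional coloring.} Join two locations by an edge unless their payoffs are negatively quadrant dependent (which includes being independent). Let $\chi_f$ be the fractional chromatic number of this graph. Theorem~\ref{thm:graph} shows that the price is at most $\chi_f+3$, using binary signals that depend only on the graph and the marginals. Theorem~\ref{thm:gauss} gives a converse for \emph{every} nonsingular Gaussian copula: the worst-case price over marginals and monotone utilities is at least $\chi_f$. Thus the signs of the correlations determine the price up to an additive $3$, whatever their magnitudes. When throughput is small, they determine it exactly.

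\item \textbf{A sharp constant under arbitrary correlation.} Suppose the prior is log-concave and utilities are concave and monotone. Theorem~\ref{thm:lc} shows that full disclosure obtains a $1/e$ fraction of the centralized throughput, for every $K$ and every correlation structure. Theorem~\ref{thm:lc-tight} shows that no decentralized mechanism guarantees more, already with one common factor and linear utilities. The worst-case price in this class is therefore exactly $e$.

\item \textbf{Limits without such structure.} For explicitly listed priors, approximating the optimal decentralized throughput within $K^{1-\epsilon}$ is NP-hard (Theorem~\ref{thm:hard}). Negative covariance of the payoffs does not improve the worst-case price (Proposition~\ref{prop:cov}).
\end{enumerate}

Together these results show that a large price needs two things at once: extensive positive dependence, and payoffs that fail the shape condition. Either one alone costs only a constant factor.

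\subsection{Related work}

We work in the Bayesian persuasion framework of \citet{kg}. \citet{dx} showed that independent signaling is a $(1-1/e)$-approximation for i.i.d.\ actions, and \citet{ghhs} gave related guarantees for centralized schemes with independent actions. The closest work is \citet{mic}. We use their isolated-location benchmark. Our hard systems also borrow the three kinds of states in their correlated example: disastrous, mildly bad, and rare but valuable.

\citet{agz} study senders with conditionally independent signals about a common state, and obtain a prior-dependent guarantee when that state is binary. \citet{jwx} study a receiver who cares about a sum of independent coordinates. Their ``sparse pooling'' makes it likely that only one source pools, and our mechanism in Section~\ref{sec:graph} shares this idea. Under dependence we must also correct for what the other locations' silence reveals. \citet{hossain} show that a best response is NP-hard to compute for competing senders, whereas our hardness result concerns a single designer.

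Similar dependence conditions appear in prophet inequalities: negative dependence in \citet{rsc}, pairwise independence in \citet{cglw}, and the chromatic number of a pairwise dependence graph in \citet{correa}. \citet{feldman} finds the fractional chromatic number as the tight factor for a class of auctions with interdependent values. Those problems have no Bayesian receiver. Our lower bound also differs in holding for each fixed Gaussian copula.

Theorem~\ref{thm:lc} combines two known ideas. One is the centroid inequality of \citet{grunbaum}, which \citet{cn} applied to voting. The other is that duality yields convex cells in persuasion problems that depend on posterior means \citep{dk}. For a single location the theorem is essentially Kemperman's tail comparison \citep[see][]{fresen}. To our knowledge, the bound for many dependent locations and its optimality among decentralized mechanisms are new.

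Section~\ref{sec:model} gives the model. Sections~\ref{sec:graph} and~\ref{sec:gauss} treat dependence graphs and Gaussian copulas, and Section~\ref{sec:lc} treats log-concave priors. Section~\ref{sec:het} explains why we restrict attention to throughput. Section~\ref{sec:proofs} proves two supporting lemmas.

\section{The model}\label{sec:model}

The locations are indexed by $[K]=\{1,\dots,K\}$. Their random state $\omega=(\omega_1,\dots,\omega_K)$ has prior $\mu$. A customer who joins location $k$ receives $X_k=h_k(\omega_k)$, and one who leaves receives $0$. State and signal spaces are finite except in Section~\ref{sec:lc}. There the states are real, the payoffs are integrable, and the signal spaces are arbitrary.

A signaling mechanism draws a signal $s$ from a distribution that depends on $\omega$. It is \emph{decentralized} if $s=(s_1,\dots,s_K)$ and, given $\omega$, the $s_k$ are independent with laws $\sigma_k(\cdot\,|\,\omega_k)$. The customer knows the mechanism, sees $s$, and takes an action $a\in\{0\}\cup[K]$ that maximizes her posterior expected payoff, where $a=0$ means leaving. Ties favor the system, so
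\begin{equation}\label{eq:join}
a\neq 0 \quad\text{if and only if}\quad \max_k \E[X_k\,|\,s]\ge 0 .
\end{equation}
We may take $a$ to be a function of $s$. For every location $k$ and every event $A$ determined by $s$,
\begin{equation}\label{eq:obey}
\E\big[X_k\,\ind\{a=k\}\,\ind_A\big]\ge 0 .
\end{equation}
Let $\Th$ be the supremum of $\Prob(a\ne0)$ over all mechanisms, and let $\ThD$ be its supremum over decentralized mechanisms. When $\Th>0$, the price of decentralization is $\Th/\ThD$.

The \emph{isolated throughput} of location $k$ is
\[
p_k=\max\big\{\E[y(X_k)] \;:\; y\colon\R\to[0,1],\ \E[X_k\,y(X_k)]\ge0\big\}.
\]
Replacing $y$ by a randomized threshold rule with the same mean cannot decrease $\E[X_ky(X_k)]$. We can therefore fix a nondecreasing maximizer $y_k$. By \eqref{eq:obey}, the function $y(x)=\Prob(a=k\,|\,X_k=x)$ is feasible under any mechanism. Hence, as in \citet{mic},
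\begin{equation}\label{eq:iso}
\Th\le\sum_{k}p_k .
\end{equation}

A set of vertices of a graph $G$ on $[K]$ is \emph{stable} if it contains no edge. Write $w(I)=\sum_{k\in I}w_k$. We use the fractional chromatic number in its standard dual form,
\begin{equation}\label{eq:chi}
\chi_f(G)=\max\big\{w([K]) \;:\; w\ge0,\ w(I)\le1\text{ for every stable } I\big\}.
\end{equation}
It is at least $1$ and at most the chromatic number. Finally, $x^+=\max\{x,0\}$ and $x^-=\max\{-x,0\}$.

\section{A guarantee from the dependence graph}\label{sec:graph}

For $\kappa\ge1$, call $G$ a \emph{$\kappa$-dependence graph} of the system if every nonadjacent pair $k\ne\ell$ satisfies
\begin{equation}\label{eq:nqd}
\Prob(X_k\ge x,\,X_\ell\ge x')\le\kappa\,\Prob(X_k\ge x)\,\Prob(X_\ell\ge x')\qquad\text{for all }x,x'.
\end{equation}
For $\kappa=1$, this is negative quadrant dependence \citep{lehmann}. Nothing is assumed about adjacent pairs, or about three or more locations jointly.

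\begin{theorem}\label{thm:graph}
Let $G$ be a $\kappa$-dependence graph of a system with $\Th>0$, and let $c=\max\{\chi_f(G),\kappa\}$. Then
\[
\frac{\Th}{\ThD}\le c+3\kappa\,\Th\le c+3\kappa .
\]
\end{theorem}

We note three consequences before giving the proof.
\begin{itemize}
\item If all pairs are negatively quadrant dependent, the price is at most $4$. This covers pairwise independent states. It also covers negatively associated states, such as multinomial allocations of staff, when all $h_k$ are nondecreasing \citep{jp}.
\item If each location is independent of all but $\Delta$ others, the price is at most $\Delta+4$, however strong the remaining dependence is.
\item If conditioning on one location's state never raises the probability of another's state by more than a factor $\kappa$, the price is at most $4\kappa$.
\end{itemize}

The mechanism relies on signal vectors in which exactly one location invites the customer. The silence of the others may be bad news about that location, so it must invite less often in its bad states.

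\begin{proof}
Let $I$ be a stable set maximizing $p(I)$. By \eqref{eq:chi} and \eqref{eq:iso}, $p(I)\ge p([K])/\chi_f(G)\ge \Th/c$. We show that
\begin{equation}\label{eq:t}
\ThD\ge\frac{t}{(1+\kappa t)^2}\qquad\text{for every }t\in(0,p(I)].
\end{equation}
Put $q=1/(1+\kappa t)$, so that $1-\kappa qt=q$. For $k\in I$, define
\[
u_k(x)=\begin{cases}\rho\,y_k(x)&\text{if }x\ge0,\\ \rho\,q\,y_k(x)&\text{if }x<0,\end{cases}
\]
where $\rho\in(0,1]$ is chosen so that $\sum_{k\in I}\E[u_k(X_k)]=qt$. Such a $\rho$ exists because the sum is at least $q\,p(I)$ when $\rho=1$. Each $u_k$ is nondecreasing. Location $k\in I$ sends signal $1$ with probability $u_k(X_k)$ and signal $0$ otherwise. Locations outside $I$ always send $0$.

Let $A_k$ be the event that $k$ alone sends $1$, and abbreviate $u_k(X_k)$ to $u_k$. Then
\[
u_k\Big(1-\sum_{\ell\in I\setminus\{k\}}u_\ell\Big)\le\Prob(A_k\,|\,\omega)\le u_k .
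\]
On a finite subset of $\R$, a nonnegative nondecreasing function is a nonnegative combination of indicators of upper intervals. So \eqref{eq:nqd} gives $\E[f(X_k)u_ku_\ell]\le\kappa\,\E[f(X_k)u_k]\,\E[u_\ell]$ for every such function $f$ and all distinct $k,\ell\in I$. Consequently,
\begin{equation}\label{eq:alone}
\E[f(X_k)\ind_{A_k}]\ge(1-\kappa qt)\,\E[f(X_k)u_k]=q\,\E[f(X_k)u_k].
\end{equation}
Taking $f(x)=x^+$ and using the feasibility of $y_k$, we obtain
\[
\E[X_k^+\ind_{A_k}]\ge q\rho\,\E[X_k^+y_k(X_k)]\ge q\rho\,\E[X_k^-y_k(X_k)]=\E[X_k^-u_k]\ge\E[X_k^-\ind_{A_k}].
\]
By \eqref{eq:join}, the customer joins some location on $A_k$. These events are disjoint, and \eqref{eq:alone} with $f=1$ gives $\sum_{k\in I}\Prob(A_k)\ge q^2t$. This proves \eqref{eq:t}.

Now take $t=\Th/c$. Since $\kappa\Th\le c$, we get $\Th/\ThD\le c(1+\kappa\Th/c)^2\le c+3\kappa\Th$.
\end{proof}

Taking $t=\min\{1,p([K])\}/c$ also gives throughput at least $\Th/(c+3\kappa)$. This choice uses only $G$, $\kappa$ and the marginals, so one mechanism serves every joint distribution consistent with them.

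\section{Gaussian copulas}\label{sec:gauss}

Let $\Sigma$ be a positive definite correlation matrix and let $Z\sim N(0,\Sigma)$. A system \emph{has Gaussian copula $\Sigma$} if each $\omega_k$ is a nondecreasing, finitely valued function of $Z_k$ and each $h_k$ is nondecreasing. As always, location $k$ observes only $\omega_k$. This class fixes the dependence and permits all finitely supported marginal payoff distributions. Let $\mathsf{PoD}(\Sigma)$ be the supremum of the price over the class. Let $G_\Sigma$ have an edge between $k\neq\ell$ exactly when $\Sigma_{k\ell}>0$.

\begin{theorem}\label{thm:gauss}
For every positive definite correlation matrix $\Sigma$,
\[
\chi_f(G_\Sigma)\le\mathsf{PoD}(\Sigma)\le\chi_f(G_\Sigma)+3 .
\]
The supremum of the price over those systems in the class with $\Th\le\tau$ converges to $\chi_f(G_\Sigma)$ as $\tau\downarrow0$.
\end{theorem}

Thus a family of Gaussian copulas admits a constant-factor guarantee if and only if its graphs have bounded fractional chromatic number. For locations on a line, positive correlation between neighbors only gives $\chi_f=2$. In contrast, $\Sigma_{k\ell}=r^{|k-\ell|}$ gives $\chi_f=K$ for every $r\in(0,1)$, and $\chi_f=\lceil K/2\rceil$ for every $r\in(-1,0)$. Some additive term is unavoidable: for the identity matrix $\chi_f=1$, while the worst-case price is $1/(1-(1-1/K)^K)$ by \citet{mic}.

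The lower bound rests on a lemma about three-state systems. State $0$ is disastrous, state $1$ is mildly bad, and state $2$ is rare and valuable. For a graph $G$ on $[K]$, let $N_k$ be the set of neighbors of $k$ with smaller index.

\begin{lemma}\label{lem:hard}
Let $w$ be a strictly positive probability vector on $[K]$, and let $\alpha$ be the maximum of $w(I)$ over stable sets of $G$. Let $\eta,\gamma\in(0,1]$ and $\delta\in(0,1/2)$. Suppose a prior $\mu$ on $\{0,1,2\}^K$ satisfies the following for every $k$, where $\pi_k=\Prob(\omega_k=2)$:
\begin{enumerate}
\item[(a)] $\Prob(\omega_k\ge1)=\eta w_k$;
\item[(b)] $0<\pi_k\le\delta\eta w_k$;
\item[(c)] $\Prob(\omega_\ell\ge1\text{ for some }\ell\ne k\mid\omega_k\ge1)\le\delta$;
\item[(d)] $\Prob(\omega_\ell=2\text{ for all }\ell\in N_k,\text{ and }\omega_\ell\ne2\text{ for all }\ell>k\mid\omega_k=2)\ge1-\delta$;
\item[(e)] $\mu(0,\omega_{-k})\ge\gamma\,\mu(1,\omega_{-k})$ for all states $\omega_{-k}$ of the other locations.
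\end{enumerate}
Set $M=K/(\gamma\delta^2)$, $h_k(0)=-M$, $h_k(1)=-1$ and $h_k(2)=\eta w_k/\pi_k$. Then
\[
(1-2\delta)\eta\le\Th\le2\eta\qquad\text{and}\qquad\ThD\le(\alpha+6\delta)\eta .
\]
\end{lemma}

The proof is in Section~\ref{sec:proofs}. The intuition is that a location attracts the customer in state $1$ by pooling that state with state $2$. By (c), its invitation in state $1$ usually appears alone, so the pooling works only if it also appears alone in state $2$. By (d), the earlier neighbors are then in state $2$ as well, and they must withhold their own invitations. The locations that succeed form a stable set.

\begin{proof}[Proof of Theorem~\ref{thm:gauss}]
Write $\chi_f=\chi_f(G_\Sigma)$. By the inequality of \citet{slepian}, a bivariate normal pair with nonpositive correlation is negatively quadrant dependent. Nondecreasing transformations preserve this property. Hence $G_\Sigma$ is a $1$-dependence graph, and Theorem~\ref{thm:graph} bounds the price by $\chi_f+3\Th$.

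For the lower bound, fix $\delta\in(0,1/2)$. Normalize and perturb a maximizer in \eqref{eq:chi} to get a strictly positive probability vector $w$ with $\alpha\le1/\chi_f+\delta$. We will set
\[
\omega_k=\ind\{Z_k\ge r_k\}+\ind\{Z_k\ge t_k\}
\]
for thresholds $r_k<t_k$. Let $\bar\Phi$ be the standard normal tail, and define $r_k$ by $\bar\Phi(r_k)=\eta w_k$. This gives (a).

Let $r=\min_kr_k$, and choose $\rho\in[0,1)$ with $\Sigma_{k\ell}\le\rho$ for all $k\ne\ell$. As $\eta\downarrow0$ we have $r\to\infty$ and $\bar\Phi(r)\le\eta$. So for $k\ne\ell$,
\[
\Prob(Z_k\ge r_k,\,Z_\ell\ge r_\ell)\le\Prob(Z_k+Z_\ell\ge2r)\le\bar\Phi\Big(r\sqrt{2/(1+\rho)}\Big)=o(\eta).
\]
Thus (c) holds for all sufficiently small $\eta$. Fix such an $\eta$.

Next choose $t_1,\dots,t_K$ in this order. Take $t_k>r_k$ so large that (b) holds and
\[
\pi_k\le\frac{\delta}{2K}\,\pi_\ell\quad\text{for }\ell<k,\qquad
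\Prob(Z_\ell<t_\ell\mid Z_k\ge t_k)\le\frac{\delta}{2K}\quad\text{for }\ell\in N_k .
\]
The last requirement can be met because $Z_\ell$ is the sum of $\Sigma_{k\ell}Z_k$ and an independent normal variable, with $\Sigma_{k\ell}>0$. Given $\omega_k=2$, the event in (d) fails with probability at most $\delta/2+\sum_{\ell>k}\pi_\ell/\pi_k\le\delta$. Finally, $\mu$ has full support because $\Sigma$ is positive definite, so (e) holds for some $\gamma$.

The utilities in Lemma~\ref{lem:hard} are increasing, so the system belongs to the class. It satisfies $\Th\le2\eta$ and
\[
\frac{\Th}{\ThD}\ge\frac{1-2\delta}{1/\chi_f+7\delta}.
\]
Since $\delta$ and $\eta$ can be arbitrarily small, both claims follow.
\end{proof}

The same lemma shows that general priors are computationally intractable. The centralized linear program approximates $\ThD$ within a factor $K$ \citep[Theorem 5]{mic}, and this exponent cannot be improved.

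\begin{theorem}\label{thm:hard}
For every $\epsilon>0$, it is NP-hard to approximate $\ThD$ within a factor $K^{1-\epsilon}$. This holds even with three states per location and a prior listed explicitly on $2K+1$ state vectors.
\end{theorem}

\begin{proof}
Given a graph $G$ and $\delta\in(0,1/6]$, set $w_k=1/K$, $\eta=1/2$ and $\gamma=1$. For each $k$, give mass $m_k=(\delta/2)^k/(2K)$ to the vector that equals $2$ on $N_k\cup\{k\}$ and $0$ elsewhere. Then
\[
m_k\le\pi_k\le\frac{m_k}{1-\delta/2}\le\frac{\delta}{2K}.
\]
Give mass $1/(2K)-\pi_k$ to the $k$th unit vector. The remaining mass, which is at least $1/2$, goes to the zero vector. Conditions (a) and (e) hold by construction, and the display gives (b), (c) and (d). Use the utilities of Lemma~\ref{lem:hard}.

Take $\delta=1/(6K)$, so that the instance has polynomial size. Let $I$ be a largest stable set. The lemma gives $\ThD\le(|I|+1)/(2K)\le|I|/K$.

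Conversely, let each $k\in I$ send signal $1$ with probabilities $0$, $1/2$ and $1$ in states $0$, $1$ and $2$. Let all other locations send $0$. The event $A_k$ that $k$ alone sends $1$ occurs surely at the vector of mass $m_k$, because $N_k\cap I=\emptyset$. Therefore
\[
\E[X_k\ind_{A_k}]\ge\frac1{2K}\Big(\frac{m_k}{\pi_k}-\frac12\Big)\ge0,\qquad
\Prob(A_k)\ge\frac{1-\delta}{4K}\ge\frac1{5K}.
\]
Thus $|I|/5\le K\,\ThD\le|I|$. For every $\epsilon'>0$, approximating the size of a largest stable set within $K^{1-\epsilon'}$ is NP-hard \citep{zuckerman}. The result follows with $\epsilon'=\epsilon/2$.
\end{proof}

Negative quadrant dependence says that two payoffs have nonpositive covariance after any nondecreasing rescaling of each. We close the section by showing that negative covariance on one scale is not enough.

\begin{proposition}\label{prop:cov}
For $K\ge2$ and $\epsilon>0$, there is a system with price at least $K-\epsilon$ in which $\operatorname{Cov}(X_k,X_\ell)<0$ for all $k\ne\ell$.
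\end{proposition}

\begin{proof}
Start from the system in the preceding proof, with $G$ complete and $\delta$ small. It has $\Th\ge(1-2\delta)/2$ and $\ThD\le(1/K+6\delta)/2$. With probability $\nu$, replace its state by one in which a uniformly chosen location has a new state with payoff $-L$ and all others have state $0$.

The centralized mechanism can identify the new states, so $\Th$ remains at least $(1-\nu)$ times its old value. All payoffs in the new states are negative. Hence, under any decentralized rules, a signal that can occur in the old system and induces joining in the new one also induces joining in the old one. So $\ThD$ rises by at most $\nu$. For small $\delta$ and $\nu$, the price is at least $K-\epsilon$ for every $L>0$. As $L\to\infty$, we have $\E[X_k]=-\nu L/K+O(1)$ and $\E[X_kX_\ell]=O(L)$. All covariances are therefore negative for large $L$.
\end{proof}

\section{Log-concave locations}\label{sec:lc}

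The hard systems above combine dependence with very uneven payoffs. We now allow any dependence and restrict the shape of the payoffs instead. The \emph{full-information mechanism} has each location report its state. It is decentralized, and its throughput is $F=\Prob(\max_kX_k\ge0)$.

\begin{theorem}\label{thm:lc}
Suppose $\omega$ has a log-concave density on $\R^K$, and each $h_k\colon\R\to\R$ is concave and monotone. Then $\ThD\ge F\ge\Th/e$.
\end{theorem}

The theorem covers normal priors with any nonsingular covariance and uniform priors on convex bodies. It also covers linear factor models whose shocks are independent and log-concave. The utilities may be linear, risk averse, or a reward minus a convex increasing waiting cost. The mechanism needs no knowledge of the prior. Without a shape condition, full information can be arbitrarily poor even for two independent locations \citep[Example 1]{mic}.

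We use Gr\"unbaum's inequality for log-concave densities \citep{grunbaum,cn,lv}: every closed halfspace containing the mean has probability at least $1/e$. Restricting a density to a convex set preserves log-concavity. So for every convex set $R$ of positive probability and every affine function $Y$ of $\omega$,
\begin{equation}\label{eq:grunbaum}
\E[Y\ind_R]\ge0\quad\Longrightarrow\quad\Prob(R\cap\{Y\ge0\})\ge\Prob(R)/e .
\end{equation}
An arbitrary mechanism need not pool convex sets. We use duality to bound it by one that does.

\begin{proof}
After reflecting coordinates, assume every $h_k$ is nondecreasing. If some $h_k$ is nonnegative everywhere, then $F=1$, so assume otherwise. Fix any mechanism with positive throughput, and let $J=\{k\in[K]:\Prob(a=k)>0\}$.

For $k\in J$, Jensen's inequality and \eqref{eq:obey} give $h_k(\E[\omega_k\,|\,a=k])\ge0$. Hence $\{h_k\ge0\}=[z_k,\infty)$ for some real $z_k$, and $Y_k=\omega_k-z_k$ satisfies $\E[Y_k\ind\{a=k\}]\ge0$. Since $Y_k$ has no atoms, this forces $\E[Y_k^+]>0$. For every $\lambda\in(0,\infty)^J$,
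\[
\Prob(a\ne0)\le\sum_{k\in J}\E\big[(1+\lambda_kY_k)\ind\{a=k\}\big]\le D(\lambda):=\E\Big[\Big(1+\max_{k\in J}\lambda_kY_k\Big)^{+}\Big].
\]
Define the disjoint convex sets
\[
R_k(\lambda)=\big\{\omega:\ \lambda_kY_k>-1\ \text{ and }\ \lambda_kY_k>\lambda_\ell Y_\ell\text{ for all }\ell\in J\setminus\{k\}\big\}.
\]
Ties have probability zero. Dominated convergence therefore gives $\partial D/\partial\lambda_k=\E[Y_k\ind_{R_k(\lambda)}]$.

Fix $\epsilon>0$. Since $D(\lambda)\ge|J|^{-1}\sum_{k\in J}\lambda_k\E[Y_k^+]$, the function $D(\lambda)-\epsilon\sum_{k\in J}\ln\lambda_k$ tends to infinity if any coordinate tends to $0$ or $\infty$. It thus has a minimizer $\lambda\in(0,\infty)^J$. Writing $R_k=R_k(\lambda)$, the first-order conditions are
\[
\lambda_k\,\E[Y_k\ind_{R_k}]=\epsilon\qquad\text{for all }k\in J.
\]
In particular, \eqref{eq:grunbaum} applies to each $R_k$, and
\[
D(\lambda)=\sum_{k\in J}\Prob(R_k)+|J|\epsilon\le e\sum_{k\in J}\Prob(R_k\cap\{Y_k\ge0\})+K\epsilon\le eF+K\epsilon .
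\]
Let $\epsilon\downarrow0$ and take the supremum over mechanisms.
\end{proof}

One might expect carefully designed local signals to improve on this guarantee. They do not.

\begin{theorem}\label{thm:lc-tight}
For every $\epsilon>0$, there is a system with a log-concave density and affine utilities for which $\Th=1$ and $\ThD\le1/e+\epsilon$. Hence the supremum of the price over the class in Theorem~\ref{thm:lc} is exactly $e$.
\end{theorem}

The system has one common factor. Fix $C>0$ and $K\ge2$, and set $\beta=(\ln K)/(2C)$. Let $\theta$ be exponential with rate $1$, and let $\xi_1,\dots,\xi_K$ be exponential with rate $\beta$, all independent. Define
\begin{equation}\label{eq:factor}
\omega_k=\theta+\xi_k,\qquad X_k=\omega_k-1-2C .
\end{equation}
The vector $\omega$ is a surjective linear image of a vector with a log-concave density, so it too has a log-concave density.

For large $K$, the best payoff is close to $\theta-1$, while a typical payoff is about $2C$ lower. The next lemma, proved in Section~\ref{sec:proofs}, captures the difficulty for decentralized mechanisms. Signals that help the customer find a good location when $\theta$ is low also reveal that $\theta$ is low.

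\begin{lemma}\label{lem:leak}
Let $\delta,\gamma\in(0,1)$ and $y=1+C$. For every decentralized mechanism in system \eqref{eq:factor}, there is an event $T$ determined by the signal such that
\begin{enumerate}
\item[(i)] $\Prob(a\ne0,\ \omega_a\ge y,\ \theta\le1-\delta,\ T^c)\le3\gamma+2e^{-\beta\delta}/\gamma$;
\item[(ii)] $\Prob(T\,|\,\theta=t)\le4e^{-\beta\delta}/\gamma^2$ for all $t\in[1,y]$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:lc-tight}]
Let $W=\max_k\xi_k-2C$, so that $\max_kX_k=\theta-1+W$. We have
\[
\E[W]=\frac1\beta\sum_{j=1}^K\frac1j-2C\ge0,\qquad \E[W^+]\le\frac{Ke^{-2\beta C}}{\beta}=\frac1\beta .
\]
Consider the centralized mechanism that names the best location. By symmetry, the named location has posterior mean $\E[\max_kX_k]\ge0$. Hence $\Th=1$.

Now fix a decentralized mechanism, put $X_0=0$, and take $T$ from Lemma~\ref{lem:leak}. If the customer joins, then at least one of four events occurs.

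\emph{First, $\theta>1-\delta$.} This has probability $e^{-1+\delta}$.

\emph{Second, $a\neq0$ and $\omega_a<y$.} Then $X_a<-C$. By \eqref{eq:obey},
\[
\E[X_a^-]\le\E[X_a^+]\le\E[(\theta-1)^+]+\E[W^+]\le1+1/\beta .
\]
So this event has probability at most $(1+1/\beta)/C$.

\emph{Third, the event in part \textup{(i)} of the lemma.}

\emph{Fourth, $A\cap\{\theta\le1-\delta\}$, where $A=T\cap\{a\ne0\}$.} By \eqref{eq:obey}, $0\le\E[X_a\ind_A]\le\E[(\theta-1)\ind_A]+1/\beta$. Together with part (ii), this gives
\begin{align*}
\delta\,\Prob(A,\ \theta\le1-\delta)&\le\E[(\theta-1)^-\ind_A]\le\E[(\theta-1)^+\ind_T]+\frac1\beta\\
&\le\frac{4Ce^{-\beta\delta}}{\gamma^2}+(C+1)e^{-1-C}+\frac1\beta ,
\end{align*}
where $(C+1)e^{-1-C}=\E[(\theta-1)\ind\{\theta>y\}]$.

All four bounds are uniform over mechanisms. Let $K\to\infty$ with $C$, $\delta$ and $\gamma$ fixed, so that $\beta\to\infty$. We obtain
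\[
\limsup_{K\to\infty}\ThD\le e^{-1+\delta}+\frac1C+3\gamma+\frac{(C+1)e^{-1-C}}{\delta}.
\]
Choosing $\delta$ and $\gamma$ small and then $C$ large makes the right side less than $1/e+\epsilon$.
\end{proof}

\section{Heterogeneous preferences over locations}\label{sec:het}

Suppose the system earns $v_k$ when the customer joins location $k$. \citet{mic} extend their guarantee for independent locations to this objective when every $\E[X_k]$ is negative, and ask whether that assumption is needed. It cannot be dropped, which is one reason we have studied throughput.

\begin{example}
Let $K=3$, $v=(1,0,0)$ and $X_1=0$. Let $X_2$ and $X_3$ be independent, each equal to $-1$ with probability $p<1/2$ and to $1$ otherwise. A centralized mechanism can reveal whether $X_2\ne X_3$. When they differ, all posterior means are zero and the customer joins location $1$. The system earns at least $2p(1-p)$.

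Under a decentralized mechanism, she joins location $1$ only if $B_\ell=\{\E[X_\ell\,|\,s_\ell]\le0\}$ occurs for both $\ell=2$ and $\ell=3$. These events are independent. Also $\Prob(B_\ell,X_\ell=1)\le\Prob(B_\ell,X_\ell=-1)\le p$, so $\Prob(B_\ell)\le2p$. The system earns at most $4p^2$, and the ratio of the two values is unbounded as $p\downarrow0$.
\end{example}

For throughput, we leave open the exact additive term in Theorem~\ref{thm:gauss}. We also leave open the best constant under negative quadrant dependence, which lies between $e/(e-1)$ and $4$.

\section{Proofs and supporting results}\label{sec:proofs}

\subsection{Supporting material for Section~\ref{sec:gauss}}

\begin{proof}[Proof of Lemma~\ref{lem:hard}]
\emph{Centralized throughput.} Let $D_k$ be the event that $\omega_k=1$ and all other locations are in state $0$. By (a), (b) and (c), $\Prob(D_k)\ge(1-2\delta)\eta w_k$. Consider the following mechanism. If some location is in state $2$, it names the one with the largest index. On $D_k$, it names $k$ with a probability chosen so that this case has mass exactly $(1-2\delta)\eta w_k$. Otherwise it names no location. By (d),
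\[
\E[X_k\ind\{k\text{ is named}\}]\ge(1-\delta)\pi_kh_k(2)-(1-2\delta)\eta w_k\ge0 .
\]
The customer therefore joins whenever a location is named, and $\Th\ge(1-2\delta)\eta$.

Under any mechanism, \eqref{eq:obey} gives
\begin{equation}\label{eq:low}
\Prob(a=k,\ \omega_k=0)\le\pi_kh_k(2)/M=\eta w_k/M .
\end{equation}
With (a), this yields $\Prob(a=k)\le2\eta w_k$, and so $\Th\le2\eta$.

\emph{Decentralized throughput.} Fix a decentralized mechanism and let $\epsilon=\delta/K$. Call a signal $s_k$ \emph{bright} if $\sigma_k(s_k|0)\le\epsilon\,\sigma_k(s_k|1)$. A location in state $0$ sends a bright signal with probability at most $\epsilon$. Let $b_k$ be the probability that location $k$ sends a bright signal in state $2$. Let $L_k$ be the event that $s_k$ is the only bright signal. We split $\{a=k\}$ into five cases.
\begin{enumerate}
\item $\omega_k=0$. By \eqref{eq:low}, this contributes at most $\delta\eta w_k$.

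\item $\omega_k=2$. By (b), this contributes at most $\delta\eta w_k$.

\item $\omega_k=1$ and $s_k$ is not bright. For any such signal vector $s$, condition (e) gives
\[
\Prob(s,\ \omega_k=1)=\sigma_k(s_k|1)\sum_{\omega_{-k}}\mu(1,\omega_{-k})\prod_{\ell\ne k}\sigma_\ell(s_\ell|\omega_\ell)\le\frac{\Prob(s,\ \omega_k=0)}{\epsilon\gamma}.
\]
Sum over those $s$ at which $a=k$, and apply \eqref{eq:low}. The contribution is at most $\eta w_k/(M\epsilon\gamma)=\delta\eta w_k$.

\item $\omega_k=1$, $s_k$ is bright, and another signal is bright. Either another location has a nonzero state, or a location in state $0$ sends a bright signal. By (a) and (c), the contribution is at most $(\delta+K\epsilon)\eta w_k=2\delta\eta w_k$.

\item $\omega_k=1$ and $L_k$ occurs. Apply \eqref{eq:obey} with $A=L_k$, and then (d):
\begin{align*}
\Prob(a=k,\ L_k,\ \omega_k=1)&\le h_k(2)\,\Prob(L_k,\ \omega_k=2)=\eta w_k\,\Prob(L_k\,|\,\omega_k=2)\\
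&\le\eta w_k\Big(b_k\prod_{\ell\in N_k}(1-b_\ell)+\delta\Big).
\end{align*}
\end{enumerate}
Adding over the cases and the locations gives
\[
\Prob(a\ne0)\le\eta\Big(6\delta+\sum_kw_kb_k\prod_{\ell\in N_k}(1-b_\ell)\Big).
\]
To bound the sum, mark each vertex $k$ independently with probability $b_k$. Keep the marked vertices that have no marked earlier neighbor. They form a stable set, and the sum is its expected weight. The sum is therefore at most $\alpha$.
\end{proof}

\subsection{Supporting material for Section~\ref{sec:lc}}

\begin{proof}[Proof of Lemma~\ref{lem:leak}]
Given $\theta$, the pairs $(\omega_k,s_k)$ are independent across $k$. Let $Q_k$ be the law of $s_k$ given $\theta=0$. Using a regular conditional distribution, set
\[
j_k(x,s_k)=\Prob(\omega_k\ge x\mid s_k,\ \theta=0).
\]
This function is jointly measurable and nonincreasing in $x$. On $[t,\infty)$, the density of $\omega_k$ given $\theta=t$ is $e^{\beta t}$ times its density given $\theta=0$. So for $0\le t\le x$ and every measurable set $B$ of signals,
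\begin{equation}\label{eq:j}
\Prob(s_k\in B,\ \omega_k\ge x\mid\theta=t)=e^{\beta t}\int_Bj_k(x,\cdot)\,dQ_k .
\end{equation}
Taking $x=t$ gives the law of $s_k$ given $\theta=t$. It follows that for $t\le y$,
\begin{equation}\label{eq:post}
\Prob(\omega_k\ge y\mid s,\ \theta=t)=\frac{j_k(y,s_k)}{j_k(t,s_k)}\qquad\text{almost surely.}
\end{equation}

For $t\in[0,y]$, define
\begin{gather*}
B_k(t)=\{s_k:\ j_k(y,s_k)\ge\gamma\,j_k(t,s_k)\},\\
V_t=\sum_k\ind\{s_k\in B_k(t)\},\qquad
\Psi(t)=\sum_k\int_{B_k(t)}j_k(y,\cdot)\,dQ_k .
\end{gather*}
The sets $B_k(t)$ grow with $t$, so $\Psi$ is nondecreasing. If $t\le t'\le y$, then on $B_k(t)$ we have $j_k(y,\cdot)\le j_k(t',\cdot)\le j_k(y,\cdot)/\gamma$. Hence \eqref{eq:j} gives
\begin{equation}\label{eq:count}
e^{\beta t'}\Psi(t)\le\E[V_t\mid\theta=t']\le e^{\beta t'}\Psi(t)/\gamma\qquad\text{for }0\le t\le t'\le y .
\end{equation}

Let $\theta_1=1-\delta$ and $H=\{t\in[0,\theta_1]:\ e^{\beta\theta_1}\Psi(t)\ge\gamma^2\}$. The set $H$ is either empty or an interval ending at $\theta_1$. Because $a$ is a function of $s$, equation \eqref{eq:post} gives
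\[
\Prob(a\ne0,\ \omega_a\ge y,\ \theta\le\theta_1,\ s_a\notin B_a(\theta))\le\gamma .
\]
For $t\in[0,\theta_1]\setminus H$, \eqref{eq:count} gives $\Prob(V_t\ge1\mid\theta=t)\le\gamma$. Combining these two bounds,
\begin{equation}\label{eq:notH}
\Prob(a\ne0,\ \omega_a\ge y,\ \theta\in[0,\theta_1]\setminus H)\le2\gamma .
\end{equation}
If $H$ is empty, then $T=\emptyset$ satisfies both claims.

Otherwise, choose $t_0\in H$ with $t_0\le\inf H+\gamma$. The density of $\theta$ is at most $1$, so $\Prob(\theta\in H,\ \theta<t_0)\le\gamma$. Define
\[
n=\tfrac12e^{\beta}\Psi(t_0),\qquad T=\{V_{t_0}\le n\}.
\]
For $t\in[t_0,\theta_1]$, Markov's inequality and \eqref{eq:count} give
\[
\Prob(T^c\mid\theta=t)\le\frac{e^{\beta\theta_1}\Psi(t_0)}{\gamma n}=\frac{2e^{-\beta\delta}}{\gamma}.
\]
Together with \eqref{eq:notH} and the bound on $\Prob(\theta\in H,\ \theta<t_0)$, this proves (i).

For $t\in[1,y]$, let $m=\E[V_{t_0}\mid\theta=t]$. By \eqref{eq:count} and $t_0\in H$, we have $m\ge2n\ge e^{\beta\delta}\gamma^2$. Given $\theta=t$, the count $V_{t_0}$ is a sum of independent indicators, so its variance is at most $m$. Chebyshev's inequality yields $\Prob(T\mid\theta=t)\le4/m\le4e^{-\beta\delta}/\gamma^2$, which is (ii).
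\end{proof}

\end{document}
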